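\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The limit at infinity of steady weak solutions\\ to the Navier--Stokes equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every weak solution of the stationary Navier--Stokes equations in the plane, or in a plane exterior domain, is shown to have a limit at infinity if the force belongs to $\dot H^{-1}+L^p$ with $1<p<2$. This is false for $p=2$. The earlier proofs rely on maximum principles and need a force that vanishes near infinity. We use instead a test function, the polar angle cut along a streamline. Four consequences follow. A weak solution in the plane with force in $\dot H^{-1}$ and nonzero limit satisfies the energy equality. Every force in $\dot H^{-1}(\R^2)$ admits a solution that vanishes at infinity. A limit that is large compared with the force is attained by exactly one weak solution. In an exterior domain, every vector is the net force exerted on the body by some weak solution. The problem of prescribing an arbitrary limit remains open.
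\end{abstract}

\noindent\textbf{Keywords}\quad Navier--Stokes equations, Steady weak solutions, Limit at infinity\\
\textbf{MSC classes}\quad 76D03, 76D05, 35Q30, 35D30, 35B40

\section{Introduction}

Let $\Omega$ be either $\R^2$ or a plane exterior domain with compact connected Lipschitz boundary. We study the stationary Navier--Stokes equations
\begin{equation}\label{ns}
-\Delta u+u\cdot\nabla u+\nabla P=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=u^*,
\end{equation}
together with the condition
\begin{equation}\label{lim}
u(x)\to u_\infty\quad\text{as }|x|\to\infty .
\end{equation}
Leray (1933) solved \eqref{ns} in exterior domains by exhausting $\Omega$ with bounded domains. His solutions satisfy $\nabla u\in L^2$. In three dimensions, Sobolev's inequality then shows that every weak solution has a limit, and that the limit can be prescribed for every force in $\dot H^{-1}$. In two dimensions a function with square integrable gradient may tend to infinity, so any information on \eqref{lim} has to come from the equations.

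When the force vanishes near infinity, much is now known. After the work of Gilbarg \& Weinberger (1978) and Amick (1988), it was proved by Korobkov, Pileckas \& Russo (2019, 2020) that every weak solution converges at infinity. If the limit is not zero, the solution behaves like an Oseen flow (Galdi \& Sohr, 1995; Sazonov, 1999). Guillod, Korobkov \& Ren (2023) bounded the difference between the mean velocities on two concentric circles by the Dirichlet integral between them. This estimate was sharpened by Korobkov \& Ren (2025) and Korobkov \& Zhuang (2026). With it, Guillod, Korobkov \& Ren solved \eqref{ns}--\eqref{lim} in $\R^2$ for compactly supported forces in two cases: when $u_\infty$ is large, and when $u_\infty$ and the net force both vanish. For the flow past an obstacle, existence and uniqueness are known at small Reynolds numbers (Finn \& Smith, 1967; Korobkov \& Ren, 2021). The proofs of convergence and of the velocity estimate use the maximum principles for the vorticity and the Bernoulli pressure, which fail on the support of $f$. For forces of unbounded support there are perturbative constructions around a uniform flow (Konieczny \& Mucha, 2011; Fujii \& Tsurumi, 2024), but these give no information on an arbitrary weak solution.

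The natural forces for weak solutions are the divergences of square integrable tensors. For every such force, Guillod \& Wittwer (2018) constructed weak solutions in $\R^2$ with any prescribed mean $\mu$ on a fixed bounded set. They left open the behavior of these solutions at infinity, and in particular whether there is a map $\mu\mapsto u_\infty$, even a multivalued one. They also asked whether exterior domains carry a two-parameter family of weak solutions.

Our main result (Theorem~\ref{t:limit}) is that every weak solution has a limit, for all these forces and more. The viscous term is moved into the force, and \eqref{ns} is treated as a forced Euler equation. The mean speed on circles is then controlled by testing the vorticity equation with the polar angle. The branch cut of the angle is placed along a streamline, where the convective derivative does not see it, and is smoothed over a slowly widening stream tube. From this we derive the energy equality (Theorem~\ref{t:energy}), existence and uniqueness with a prescribed limit (Theorems~\ref{t:exist} and~\ref{t:unique}), and a two-parameter family in exterior domains (Theorem~\ref{t:ext}). What remains open is described at the end of Section~\ref{s:main}.

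\paragraph{Notations}
We write $B_r(x)$ for the open disk, $B_r=B_r(0)$, and $\|\cdot\|_q$ for the norm of $L^q$. We set $\|v\|_{\ul}=\sup_{x}\|v\|_{L^2(B_1(x))}$. The mean of $u$ on $\partial B_r(x)$ is $m_x(r)$, and $m=m_0$. Polar coordinates are $(r,\theta)$, with unit vectors $e_r,e_\theta$. Further, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\omega=\curl u=\partial_1u_2-\partial_2u_1$. The space $\dot H^1$ consists of the functions in $H^1_{\mathrm{loc}}$ with gradient in $L^2$. A subscript $\sigma$ restricts a space to divergence-free fields. We fix a radial mollifier $\eta\ge0$ supported in $B_1$.

\section{Main results}\label{s:main}

Forces are written as $f=g-\dv F$ with a tensor $F\in L^2(\Omega)$ and a vector field $g$, so that
\[
\langle f,\phi\rangle=\int F:\nabla\phi+\int g\cdot\phi .
\]
The case $g=0$ is the class $\dot H^{-1}$.

\begin{defn}
A \emph{weak solution} is a field $u\in\dot H^1_\sigma(\Omega)$, with trace $u^*$ if $\partial\Omega\ne\emptyset$, such that
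\[
\int\nabla u:\nabla\phi+\int(u\cdot\nabla u)\cdot\phi=\langle f,\phi\rangle\qquad\text{for all }\phi\in C^\infty_{0,\sigma}(\Omega).
\]
It \emph{has the limit} $u_\infty\in\R^2$ if $\|u-u_\infty\|_{L^q(B_1(x))}\to0$ as $|x|\to\infty$, for every $q<\infty$.
\end{defn}

No energy inequality is assumed.

\begin{thm}\label{t:limit}
Let $F\in L^2(\Omega)$ and $g\in L^p(\Omega)$ with $1<p<2$. Then every weak solution has a limit $u_\infty$, and $m(r)\to u_\infty$ as $r\to\infty$. If $\Omega=\R^2$, then
\begin{equation}\label{ulbound}
\|u-u_\infty\|_{\ul}\le C_p\|\nabla u\|_2+C_p\bigl(\|\nabla u\|_2+\|F\|_2+\|g\|_p\bigr)^{1/2}.
\end{equation}
\end{thm}

\begin{rem}
The theorem is false for $p=2$. Let $u=-\nabla^\perp(x_2\ell(r))$, where $\ell$ is smooth, vanishes near $0$, and equals $\log\log r$ for large $r$. Then $\nabla u$, $\Delta u$ and $u\cdot\nabla u$ belong to $L^2$, but $|u|\to\infty$.

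One cannot ask for uniform convergence either. Every $u\in H^1_\sigma(\R^2)$ is a weak solution for $F=\nabla u-u\otimes u$, and such a field may be unbounded near infinity. If in addition $F\in L^q$ for some $q>2$, the interior Stokes estimates give a uniform H\"older bound on distant unit disks, and the convergence is uniform. For $f=0$ this recovers the theorem of Korobkov, Pileckas \& Russo.
\end{rem}

\begin{thm}\label{t:energy}
Let $\Omega=\R^2$, $F\in L^2$ and $g\in L^{8/7}$. If the limit $u_\infty$ of a weak solution is not zero, then $u-u_\infty\in L^8$ and
\begin{equation}\label{ee}
\|\nabla u\|_2^2=\langle f,u-u_\infty\rangle .
\end{equation}
\end{thm}

The next two theorems concern the prescription of the limit.

\begin{thm}\label{t:exist}
Let $\Omega=\R^2$, $F\in L^2$, $g\in L^1\cap L^2$ and $u_\infty\in\R^2$. There is a weak solution $u$ whose limit $u_0$ satisfies
\begin{equation}\label{sei}
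\|\nabla u\|_2^2+c_0|u_0-u_\infty|^2\le\langle f,u-u_\infty\rangle ,
\end{equation}
where $c_0>0$ is an absolute constant. Moreover, either $u_0=0$ or $c_0|u_0-u_\infty|\le|\int g|$.

In particular, if $\int g=0$, then $u_0\in\{0,u_\infty\}$, and there is always a weak solution with limit zero.
\end{thm}

\begin{thm}\label{t:unique}
There is an absolute constant $\varepsilon>0$ with the following property. Let $\Omega=\R^2$ and $u_\infty\neq0$, and suppose that
\begin{equation}\label{small}
\|F\|_2+\|g\|_1+|u_\infty|^{-1}\|g\|_2\le\varepsilon|u_\infty| .
\end{equation}
Then there is exactly one weak solution with limit $u_\infty$.
\end{thm}

Now let $\partial\Omega\neq\emptyset$ and $g=0$. Let $V$ be the space of fields $\phi\in\dot H^1_\sigma(\Omega)$ that have zero trace and are equal to a constant $c(\phi)$ outside some disk. The \emph{net force} $N\in\R^2$ of a weak solution is defined by
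\begin{equation}\label{net}
N\cdot c(\phi)=\int_\Omega(\nabla u-F-u\otimes u):\nabla\phi,\qquad\phi\in V .
\end{equation}
This makes sense because the right side vanishes when $c(\phi)=0$. If $f=0$ and $u^*=0$, then $N$ is the force that the fluid exerts on the obstacle.

\begin{thm}\label{t:ext}
Let $\partial\Omega\ne\emptyset$, $F\in L^2(\Omega)$ and $g=0$, and let $u^*\in H^{1/2}(\partial\Omega)$ have zero flux. Then every $N\in\R^2$ is the net force of a weak solution.
\end{thm}

\begin{cor}\label{c:obst}
Let $\partial\Omega\ne\emptyset$, $f=0$ and $u^*=0$. Then the set of $u_\infty$ for which \eqref{ns}--\eqref{lim} has a weak solution is unbounded, or there is a nonzero weak solution with limit zero.
\end{cor}

We now relate these results to the earlier ones. The solutions of Guillod \& Wittwer (2018) satisfy $\|\nabla u\|_2\le\|F\|_2$. By Theorem~\ref{t:limit} they all converge, and by \eqref{ulbound} and Poincar\'e's inequality,
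\[
|u_\infty-\mu|\le C\bigl(\|F\|_2+\|F\|_2^{1/2}\bigr),
\]
where $C$ depends only on the set on which the mean is taken. So the multivalued map $\mu\mapsto u_\infty$, taken over the solutions with the energy inequality, is defined on all of $\R^2$ and stays at bounded distance from the identity. By Theorems~\ref{t:exist} and~\ref{t:unique}, its range contains zero and every vector with $|u_\infty|\ge\|F\|_2/\varepsilon$. Theorem~\ref{t:ext} answers their question on exterior domains, with the net force as the parameter, since different values of $N$ give different solutions.

For compactly supported forces, existence with limit zero and with a large limit is due to Guillod, Korobkov \& Ren (2023). Our proof of Theorem~\ref{t:exist} follows their idea of comparing the energy that escapes to infinity with the error in the limit. Their uniqueness theorem requires, for a given support, that the force be smaller than a constant independent of $u_\infty$. Theorem~\ref{t:unique} applies to every fixed force once $u_\infty$ is large. To our knowledge, this uniqueness statement and Theorem~\ref{t:ext} are new even for smooth data of compact support. The alternative in Corollary~\ref{c:obst} was obtained for symmetric obstacles by Galdi (1999). Here the obstacle is arbitrary.

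We do not solve \eqref{ns}--\eqref{lim} in general. For $\int g=0$, Theorem~\ref{t:exist} leaves a single obstruction: a vector $u_\infty\ne0$ can be missed only if some weak solution with limit zero satisfies $\langle f,u\rangle-\|\nabla u\|_2^2\ge c_0|u_\infty|^2$. We cannot exclude such solutions, nor the second alternative in Corollary~\ref{c:obst}. The case $\int g\ne0$ with $u_\infty$ small or zero is also left open.

\section{Function spaces}\label{s:spaces}

In this section all functions are defined on $\R^2$. If $v\in\dot H^1$, then $v-\eta*v\in H^1$, and
\begin{equation}\label{moll}
\|v-\eta*v\|_q\le C_q\|\nabla v\|_2,\qquad 2\le q<\infty .
\end{equation}
Since $\|\eta*v\|_\infty\le C\|v\|_{\ul}$, it follows that
\begin{equation}\label{gv}
\int|g||v|\le C(\|g\|_1+\|g\|_2)(\|v\|_{\ul}+\|\nabla v\|_2).
\end{equation}
We also use that $\nabla^2\Delta^{-1}$ is bounded on $L^q$ for $1<q<\infty$, and that $\nabla\Delta^{-1}$ is bounded from $L^{8/7}$ to $L^{8/3}$.

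Let $P_n$ be the Fourier multiplier with symbol $\zeta(\xi/n)-\zeta(n\xi)$, where $\zeta\in C_0^\infty$ is radial and equals one near the origin. It converges strongly to the identity on $L^q$ for $1<q<\infty$, and it maps $\dot H^1$ into $H^\infty=\bigcap_kH^k$.

In a stream parallel to $e_1$ the transverse velocity decays faster than the other component, a fact exploited by Galdi \& Sohr (1995). The following inequality turns integrability of the former into integrability of the whole field.

\begin{lem}\label{l:sob}
If $v\in\dot H^1_\sigma$ and $v_2\in L^{8/3}$, there is a constant vector $c$ such that
\[
\|v-c\|_8\le C\|\nabla v\|_2^{2/3}\|v_2\|_{8/3}^{1/3}.
\]
\end{lem}

\begin{proof}
Suppose first that $v\in H^\infty$, and take $c=0$. For $v_2$ the claim is the Gagliardo--Nirenberg inequality. For $v_1$, let $I(x_1)=\int|v_1|^3dx_2$. Since $\partial_1v_1=-\partial_2v_2$, an integration by parts gives $I'=6\int|v_1|\,v_2\,\partial_2v_1\,dx_2$. Hence
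\[
\sup I\le6\|v_1\|_8\|v_2\|_{8/3}\|\nabla v\|_2 .
\]
On each vertical line we have $\sup|v_1|^5\le CI\int|\partial_2v_1|^2dx_2$. Therefore $\|v_1\|_8^8\le C(\sup I)^2\|\nabla v\|_2^2$, and the claim follows.

In general, this shows that $P_nv$ is a Cauchy sequence in $L^8$. Its limit has the same gradient as $v$.
\end{proof}

Consequently
\[
Y=\{v\in\dot H^1_\sigma\cap L^8:\ v_2\in L^{8/3}\},\qquad\|v\|_Y=\|\nabla v\|_2+\|v_2\|_{8/3},
\]
is a Banach space, $\|v\|_8\le C\|v\|_Y$, and $P_nv\to v$ in $Y$.

Let $Z$ be the space of distributions $h=g-\dv F$ with $F\in L^2$ and $g\in L^{8/7}$, normed by the infimum of $\|F\|_2+\|g\|_{8/7}$. Test functions are dense in $\dot H^1\cap L^8$. So for $v\in Y$ the pairing $\langle h,v\rangle$ does not depend on the decomposition of $h$, and $|\langle h,v\rangle|\le C\|h\|_Z\|v\|_Y$.

\begin{lem}\label{l:bil}
If $v,w\in Y$, then $\|v\cdot\nabla w\|_Z\le C\|v\|_Y\|w\|_Y$ and $\langle v\cdot\nabla w,w\rangle=0$.
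\end{lem}

\begin{proof}
Both fields are divergence-free, so
\[
v\cdot\nabla w_1=-\partial_2(v_1w_2)+w_2\partial_2v_1+v_2\partial_2w_1,\qquad v\cdot\nabla w_2=\dv(w_2v).
\]
By H\"older's inequality, $w_2v\in L^2$, while $w_2\partial_2v_1$ and $v_2\partial_2w_1$ lie in $L^{8/7}$, with the stated bound. The identity holds for fields in $H^\infty$, and hence by density.
\end{proof}

\begin{prop}\label{p:oseen}
For every $h\in Z$ there is a unique weak solution $w=\mathcal Oh\in Y$ of the Oseen equation $-\Delta w+\partial_1w+\nabla P=h$. It satisfies $\|w\|_Y\le C\|h\|_Z$ and $\|\nabla w\|_2^2=\langle h,w\rangle$.
\end{prop}

\begin{proof}
Suppose first that the Fourier transform of $h$ has compact support not containing the origin. Then the Fourier transform gives a solution $w\in H^\infty$, and $\|\nabla w\|_2^2=\langle h,w\rangle$. Take the curl of the equation. Since $\partial_1\curl w=\Delta w_2$, we get
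\[
w_2=\curl w+\Delta^{-1}\curl h .
\]
Convolution with $\eta$ maps $L^2$ into $L^{8/3}$, so $\|\eta*w_2\|_{8/3}\le C(\|\nabla w\|_2+\|h\|_Z)$. With \eqref{moll} this gives
\[
\|w\|_Y\le C(\|\nabla w\|_2+\|h\|_Z)\le C\|h\|_Z^{1/2}\|w\|_Y^{1/2}+C\|h\|_Z ,
\]
which is the estimate. A general $h$ is the limit of $P_nh$ in $Z$, and we pass to the limit.

If $h=0$, the Fourier transform of $\curl w\in L^2$ is annihilated by $|\xi|^2+i\xi_1$. Then $w$ is harmonic and lies in $L^8$, so $w=0$.
\end{proof}

\section{Proof of convergence}

Fix $p\in(1,2)$, let $p'$ be the conjugate exponent, and put $\alpha=\frac1p-\frac12\in(0,\frac12)$. Constants in this section depend only on $p$.

We have $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$. So on any annulus $A\subset\Omega$, a weak solution satisfies
\begin{equation}\label{euler}
\int_A\omega\,u^\perp\cdot\phi=\int_AG:\nabla\phi+\int_Ag\cdot\phi,\qquad\phi\in C^\infty_{0,\sigma}(A),
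\end{equation}
with $G=F-\nabla u\in L^2$. By mollification, \eqref{euler} extends to all $\phi\in H^1_\sigma$ with compact support in $A$. The next estimate has the form of the one of Guillod, Korobkov \& Ren (2023), but it allows a force and makes no use of viscosity.

\begin{prop}\label{p:vel}
Let $A=\{r_1<|x|<r_2\}$ with $r_1>0$. Let $u\in H^1_\sigma(A)$ satisfy \eqref{euler} for some $G\in L^2(A)$ and $g\in L^p(A)$. Then
\[
|m(r_2)-m(r_1)|\le C\Bigl(\|\nabla u\|_2+r_1^{-1/2}\|G\|_2^{1/2}+r_1^{-\alpha}\|g\|_p^{1/2}\Bigr),
\]
where the norms are taken on $A$.
\end{prop}

We first treat flows that are almost uniform.

\begin{lem}\label{l:local}
There is $\delta\in(0,\frac12)$ with the following property. Let $u$ be as in Proposition~\ref{p:vel}, with $r_1=1$ and $r_2=R$. Suppose that $\|\nabla u\|_2\le\delta$ and that $|m-e_1|\le\delta$ on $[1,R]$. Then
\[
|m(R)-m(1)|\le C\mathcal E,\qquad\mathcal E=\|\nabla u\|_2+\|G\|_2+\|g\|_p .
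\]
\end{lem}

\begin{proof}
\emph{Step 1: preliminaries.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{log}
|m(s)-m(s')|\le\|\nabla u\|_2\,|\log(s/s')|^{1/2}.
\end{equation}
So we may assume $R\ge16$. Let $\chi(r)$ be a smooth cutoff supported in $[2,R/2]$ and equal to one on $[4,R/4]$, with $|\chi|+r|\chi'|+r^2|\chi''|\le C$. On the shells $A_s=\{s<r<2s\}\subset A$, the Poincar\'e--Sobolev inequality gives
\begin{equation}\label{shell}
\|u-e_1\|_{L^q(A_s)}\le C_q\,\delta\,s^{2/q},\qquad q<\infty .
\end{equation}
The support of $\chi$ is covered by the shells with $s=2,4,8,\ldots\le R/4$ and $s=R/4$. Every negative power of $s$ has a bounded sum over these values.

Identify $u$ with $u_1+iu_2$. Since $\dv u=0$, we have $\partial_ru-\frac ir\partial_\theta u=i\omega e^{i\theta}$. Averaging in $\theta$ gives the classical formula
\[
m'(r)=\frac1{2\pi}\int_0^{2\pi}\omega\,e_\theta\,d\theta .
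\]
Wirtinger's inequality on circles gives $\|(u-m)/r\|_2\le\|\nabla u\|_2$, and $m\cdot e_r=m^\perp\cdot e_\theta$. Hence, for every radial function $\xi$ with $|\xi|\le C$,
\begin{align}
\int_A\xi\,\omega\,\frac{u\cdot e_r}{r}&=2\pi\int_1^R\xi\,m^\perp\cdot m'\,dr+O(\|\nabla u\|_2^2),\label{id1}\\
\int_A\xi\,\omega\,\frac{u\cdot e_\theta}{r}&=2\pi\int_1^R\xi\,m\cdot m'\,dr+O(\|\nabla u\|_2^2).\label{id2}
\end{align}
The error terms are $O(\mathcal E)$ because $\|\nabla u\|_2\le1$.

\emph{Step 2: the direction of $m$.} This step adapts an argument of Gilbarg \& Weinberger (1978). The field $\phi=\chi e_\theta/(r|m|^2)$ is divergence-free. It satisfies $|\phi|\le C/r$ and $|\nabla\phi|\le C(r^{-2}+|m'|/r)$, so $\|\nabla\phi\|_2+\|\phi\|_{p'}\le C$. We insert it in \eqref{euler} and use \eqref{id1} with $\xi=\chi/|m|^2$. This gives
\[
\int_1^R\chi\,(\arg m)'\,dr=O(\mathcal E).
\]
Integrating by parts and using \eqref{log} on $[1,4]$ and $[R/4,R]$, we obtain
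\begin{equation}\label{arg}
|\arg m(R)-\arg m(1)|\le C\mathcal E .
\end{equation}

\emph{Step 3: the angle cut along a streamline.} The half annulus $A^+=A\cap\{x_1>0\}$ is simply connected. So there is $\psi\in H^2(A^+)$ with $u=(\partial_2\psi,-\partial_1\psi)$ and $\psi(1,0)=0$. By \eqref{shell} with $q=4$ and Morrey's inequality, the oscillation of $\psi-x_2$ on $A_s\cap A^+$ is at most $C\delta s$. Summing over dyadic shells gives $|\psi-x_2|\le C\delta r$. We fix $\delta$ so small that $|\psi-x_2|\le r/4$. Then
\[
\pm\psi\ge r/4\qquad\text{for }\pi/4\le\pm\theta<\pi/2 .
\]
Let $H$ be smooth, equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Choose the branch $-\frac{3\pi}2\le\theta<\frac\pi2$ and define
\[
k=\begin{cases}H(\psi/r^{1-\alpha})&\text{in }A^+,\\0&\text{in }A\setminus A^+,\end{cases}\qquad\Theta=\theta-2\pi k .
\]
Since $r\geq1$, we have $k=1$ for $\pi/4\le\theta<\pi/2$ and $k=0$ for $\theta\le-\pi/4$. The jumps of $\theta$ and $2\pi k$ across the positive $x_2$-axis therefore cancel. Thus $\Theta$ is bounded, belongs to $H^2(A)$, and
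\[
\nabla\Theta=e_\theta/r-2\pi\nabla k .
\]
Here $\nabla k$ is taken away from that axis. It vanishes outside the tube
\[
T=\{x\in A^+:\ |\psi|<r^{1-\alpha}/4\}\subset\{|\theta|<\pi/4\}.
\]
The chain rule gives
\[
|\nabla k|\le C(1+|u|)\,r^{\alpha-1},\qquad|\nabla^2k|\le C|\nabla u|\,r^{\alpha-1}+C(1+|u|^2)\,r^{2\alpha-2}.
\]
By \eqref{shell} and $2/p'=1-2\alpha$, it follows that
\[
\|\nabla(\chi\Theta)\|_{L^{p'}(A_s)}\le Cs^{-\alpha},\qquad\|\nabla^2(\chi\Theta)\|_{L^2(A_s)}\le Cs^{2\alpha-1}.
\]
Both exponents are negative. So $\phi=\nabla^\perp(\chi\Theta)$ satisfies $\|\phi\|_{p'}+\|\nabla\phi\|_2\le C$, and \eqref{euler} yields
\begin{equation}\label{test}
\int_A\chi\,\omega\,\frac{u\cdot e_\theta}{r}=2\pi\int_A\chi\,\omega\,u\cdot\nabla k-\int_A\Theta\,\omega\,u\cdot\nabla\chi+O(\mathcal E).
\end{equation}

\emph{Step 4: the modulus of $m$.} The gradient of $\chi$ is supported in two shells, so $\|u\cdot\nabla\chi\|_2\le C$ by \eqref{shell}. Hence the last integral in \eqref{test} is $O(\mathcal E)$.

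For the other one we use $u\cdot\nabla\psi=0$. It implies that
\[
|u\cdot\nabla k|\le C\,\frac{|u|}{r}\,1_T .
\]
Let $2\le s\le R/4$. Put $Q=(2s)^{1-\alpha}$, and let $\psi_Q$ be the truncation of $\psi$ at $\pm Q$. Choose a cutoff $\zeta\ge0$ supported in $A^+\cap\{s/2<r<4s\}$ and equal to one on $A_s\cap\{|\theta|\le\pi/4\}$, with $\zeta+s|\nabla\zeta|\le C$. Testing $-\Delta\psi=\omega$ with $\zeta\psi_Q$, we find
\[
\int_{T\cap A_s}|u|^2\le\int_{\{|\psi|<Q\}}\zeta|\nabla\psi|^2\le Q\int\bigl(\zeta|\omega|+|u||\nabla\zeta|\bigr)\le CQs\le Cs^{2-\alpha}.
\]
Thus $\|u\cdot\nabla k\|^2_{L^2(A_s)}\le Cs^{-\alpha}$. Summing over the shells gives $\|\chi\,u\cdot\nabla k\|_2\le C$.

The right side of \eqref{test} is therefore $O(\mathcal E)$, and \eqref{id2} gives $\int\chi\,(|m|^2)'\,dr=O(\mathcal E)$. As in Step~2, we deduce that $\bigl||m(R)|^2-|m(1)|^2\bigr|\le C\mathcal E$. Together with \eqref{arg} and $|m-e_1|\le\frac12$, this proves the lemma.
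\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:vel}]
Let $d=|m(r_2)-m(r_1)|$, and let $E$ be the expression in parentheses in the statement. If $E\ge\delta d/2$ there is nothing to prove, so assume $E<\delta d/2$.

At one endpoint of $[r_1,r_2]$ we have $|m|=U\ge d/2$. After a rotation, $m=Ue_1$ there. Move away from this endpoint until $|m-Ue_1|$ first reaches $\delta d/2$. This produces an interval $[s_1,s_2]\subset[r_1,r_2]$ on which $|m-Ue_1|\le\delta U$, and for which $|m(s_2)-m(s_1)|=\delta d/2$.

The field $U^{-1}u(s_1x)$ satisfies \eqref{euler} with $U^{-2}G(s_1x)$ and $s_1U^{-2}g(s_1x)$ in place of $G$ and $g$. Its gradient has norm at most $E/U\le\delta$. Lemma~\ref{l:local} applies and gives
\[
\frac{\delta d}2\le C\Bigl(\|\nabla u\|_2+\frac{\|G\|_2}{Us_1}+\frac{\|g\|_p}{Us_1^{2\alpha}}\Bigr)\le C\Bigl(E+\frac{E^2}U\Bigr)\le CE .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
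Let $G=F-\nabla u$. The norms of $\nabla u$, $G$ and $g$ on $\{|y|>r\}$ tend to zero as $r\to\infty$. By Proposition~\ref{p:vel}, $m(r)$ has a limit $u_\infty$.

Let $|x|\to\infty$. The proposition, applied to the annulus $1<|y-x|<|x|/2$, gives $m_x(1)-m_x(|x|/2)\to0$. The trace and Poincar\'e inequalities on $\{|x|/4<|y|<2|x|\}$ give
\[
|m_x(|x|/2)-m(|x|)|\le C\|\nabla u\|_{L^2(|y|>|x|/4)}\to0 .
\]
Hence $m_x(1)\to u_\infty$. Finally,
\begin{equation}\label{ball}
\|u-m_x(1)\|_{L^q(B_1(x))}\le C_q\|\nabla u\|_{L^2(B_1(x))},
\end{equation}
so $u$ has the limit $u_\infty$.

Now let $\Omega=\R^2$ and fix $x$. The same trace and Poincar\'e inequalities show that $m_x(r)-m(r)\to0$ as $r\to\infty$. We apply Proposition~\ref{p:vel} around $x$ with $r_1=1$ and let $r_2\to\infty$. With \eqref{ball}, this gives \eqref{ulbound}.
\end{proof}

\section{Proof of the energy equality}

The direction of a plane Euler flow without stagnation points solves a linear elliptic equation. This was used by Hamel \& Nadirashvili (2019) to prove a Liouville theorem. We apply the corresponding equation for the slope to a mollification of $u$.

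\begin{lem}\label{l:slope}
There is $\varepsilon_0>0$ with the following property. Let $w$ be a smooth divergence-free field on $\R^2$ such that $\nabla w\in L^\infty$, $w\to e_1$ uniformly at infinity, and
\[
\|w-e_1\|_\infty+\|\nabla w\|_2\le\varepsilon_0 .
\]
If $\curl(w\cdot\nabla w)=\Delta\beta$ with $\beta\in L^{8/3}$, then $\|w_2\|_{8/3}\le C\|\beta\|_{8/3}$.
\end{lem}

\begin{proof}
Put $b=w_1^2$ and $t=w_2/w_1$. For $\varepsilon_0$ small we have $\frac12\le b\le2$, $\nabla b\in L^2\cap L^\infty$ and $\nabla t\in L^2$. Since $\nabla\curl w=(\Delta w_2,-\Delta w_1)$,
\[
\Delta\beta=w\cdot\nabla\curl w=w_1\Delta w_2-w_2\Delta w_1=\dv(b\nabla t).
\]
Thus $\nabla\beta-\nabla\Delta^{-1}\dv(b\nabla t)$ is harmonic. It equals its own mollification, which lies in $L^{8/3}+L^2$, so it vanishes. Hence $\nabla\beta\in L^2$.

The operator $Sz=\Delta^{-1}\dv(z\nabla b)$ has norm at most $C\|\nabla b\|_2\le C\varepsilon_0$ on $L^{8/3}$. For $\varepsilon_0$ small, a Neumann series gives a solution of
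\[
bz=Sz+\beta,\qquad\|z\|_{8/3}\le C\|\beta\|_{8/3}.
\]
Since $\nabla b\in L^8$, we have $z\nabla b\in L^2$, and so $\nabla Sz\in L^2$. It follows that $b\nabla z=\nabla(bz)-z\nabla b\in L^2$, and
\[
\dv(b\nabla z)=\Delta(bz)-\dv(z\nabla b)=\Delta\beta .
\]
Therefore $\dv(b\nabla(t-z))=0$ with $\nabla(t-z)\in L^2$. Every square integrable gradient on $\R^2$ is an $L^2$ limit of gradients of test functions, so $t-z$ is constant. The constant is zero because $t\to0$ at infinity and $z\in L^{8/3}$. Hence $w_2=w_1z$, and the estimate follows.
\end{proof}

\begin{prop}\label{p:reg}
Let $f\in Z$, and let $u$ be a weak solution in $\R^2$ with limit $e_1$. Then $v=u-e_1\in Y$. There is an absolute constant $\varepsilon_1>0$ such that, if $\|\nabla u\|_2+\|f\|_Z\le\varepsilon_1$, then
\[
\|v\|_Y\le C(\|\nabla u\|_2+\|f\|_Z).
\]
\end{prop}

\begin{proof}
Write $f=g-\dv F$ with $\|F\|_2+\|g\|_{8/7}\le2\|f\|_Z$. The field $w=\eta*u$ is smooth and divergence-free. It satisfies $\nabla w\in L^2\cap L^\infty$ and tends to $e_1$ uniformly. The tensor $M=\eta*(u\otimes u)-w\otimes w$ can be written as
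\[
M(x)=\frac12\iint\eta(y)\eta(y')\,\bigl(u(x-y)-u(x-y')\bigr)^{\otimes2}\,dy\,dy' .
\]
For $|y|\le2$ we have $\|u(\cdot+y)-u\|_{H^1}\le C\|\nabla u\|_2$. Hence $\|M\|_{8/3}\le C\|\nabla u\|_2^2$. Mollifying the equation, we get $\curl(w\cdot\nabla w)=\Delta\beta$, where
\[
\beta=\Delta^{-1}\curl\bigl[\eta*g-\dv\bigl(M+\eta*(F-\nabla u)\bigr)\bigr]
\]
satisfies
\[
\|\beta\|_{8/3}\le C\bigl(\|f\|_Z+\|\nabla u\|_2+\|\nabla u\|_2^2\bigr).
\]

Suppose first that $\|\nabla u\|_2+\|f\|_Z\le\varepsilon_1$. By \eqref{ulbound} with $p=8/7$, the hypotheses of Lemma~\ref{l:slope} hold if $\varepsilon_1$ is small. That lemma and \eqref{moll} give $\|v_2\|_{8/3}\le C(\|\nabla u\|_2+\|f\|_Z)$.

In the general case, write $w-e_1=\nabla^\perp\varphi$. Let $\chi$ be a smooth cutoff equal to one on $B_1$ and supported in $B_2$, and set
\[
\tilde w=e_1+\nabla^\perp\bigl[(1-\chi(x/R))(\varphi-\varphi(Re_1))\bigr].
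\]
Put $\gamma=\sup_{|x|\ge R}|w-e_1|$. On $R\le|x|\le2R$ we have $|\varphi-\varphi(Re_1)|\le C\gamma R$. Therefore
\[
\|\tilde w-e_1\|_\infty+\|\nabla\tilde w\|_2\le C\gamma+\|\nabla w\|_{L^2(|x|>R)}\le\varepsilon_0
\]
for large $R$. The difference $\tilde w\cdot\nabla\tilde w-w\cdot\nabla w$ is smooth and has compact support, so it changes $\beta$ by an element of $L^{8/3}$. By Lemma~\ref{l:slope}, $\tilde w_2\in L^{8/3}$. Hence $w_2\in L^{8/3}$, and $v_2\in L^{8/3}$ by \eqref{moll}.

In both cases Lemma~\ref{l:sob} gives $v-c\in L^8$ for a constant $c$, and $c=0$ because $v$ has limit zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
The equations are invariant under rotations and under the scaling
\begin{equation}\label{scale}
(u,F,g)\mapsto\bigl(\lambda^{-1}u(x/\lambda),\ \lambda^{-2}F(x/\lambda),\ \lambda^{-3}g(x/\lambda)\bigr).
\end{equation}
So we may assume $u_\infty=e_1$. By Proposition~\ref{p:reg}, $v=u-e_1\in Y\subset L^8$. By Lemma~\ref{l:bil} and Proposition~\ref{p:oseen},
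\begin{equation}\label{fix}
v=\mathcal O(f-v\cdot\nabla v),
\end{equation}
and $\|\nabla v\|_2^2=\langle f-v\cdot\nabla v,v\rangle=\langle f,v\rangle$.
\end{proof}

\section{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
By Leray's theorem for bounded domains, there is a weak solution $u_n=u_\infty+v_n$ in $B_n$ with $v_n\in H^1_{0,\sigma}(B_n)$ and
\begin{equation}\label{een}
\|\nabla v_n\|_2^2=\langle f,v_n\rangle .
\end{equation}
We extend $v_n$ by zero and use Proposition~\ref{p:vel} with $p=8/7$ and $G=F-\nabla v_n$. We claim that
\begin{equation}\label{uln}
\|v_n\|_{\ul}\le C_f(1+\|\nabla v_n\|_2).
\end{equation}
Let $x\in B_n$ be at distance $d>1$ from $\partial B_n$. Then $v_n$ vanishes on a disk of radius $d/2$ inside $B_{2d}(x)$. By the trace and Poincar\'e inequalities, the mean of $v_n$ on $\partial B_d(x)$ is at most $C\|\nabla v_n\|_2$. Proposition~\ref{p:vel} on $1<|y-x|<d$, together with \eqref{ball}, then bounds $\|v_n\|_{L^2(B_1(x))}$ as claimed. For all other $x$, the field $v_n$ vanishes on a disk of radius one inside $B_3(x)$, and Poincar\'e's inequality suffices. This proves \eqref{uln}.

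By \eqref{een}, \eqref{gv} and \eqref{uln}, both $\|\nabla v_n\|_2$ and $\|v_n\|_{\ul}$ are bounded. Along a subsequence, $\nabla u_n\rightharpoonup\nabla u$ in $L^2$ and $u_n\to u$ in $L^4_{\mathrm{loc}}$, and $u$ is a weak solution. It has a limit $u_0$ by Theorem~\ref{t:limit}. Applying \eqref{gv} to $g1_{\{|x|>r\}}$ shows that the tails of $\int g\cdot v_n$ are uniformly small. Hence $\langle f,v_n\rangle\to\langle f,u-u_\infty\rangle$. By \eqref{een} and weak lower semicontinuity on $B_r$,
\[
\limsup_{n\to\infty}\|\nabla u_n\|^2_{L^2(|x|>r)}\le\langle f,u-u_\infty\rangle-\|\nabla u\|^2_{L^2(B_r)} .
\]
Now apply Proposition~\ref{p:vel} to $u_n$ on $r<|x|<n$, for $r\ge1$. The mean on the outer circle is $u_\infty$, and the mean on the inner circle converges to that of $u$. Letting $n\to\infty$ gives
\[
|m(r)-u_\infty|\le C\bigl(\langle f,u-u_\infty\rangle-\|\nabla u\|^2_{L^2(B_r)}\bigr)^{1/2}+C_f\,r^{-3/8},
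\]
with $C$ absolute. Letting $r\to\infty$, we obtain \eqref{sei}.

If $u_0\ne0$, then $\|\nabla u\|_2^2=\langle f,u-u_0\rangle$ by Theorem~\ref{t:energy}. So \eqref{sei} reduces to
\[
c_0|u_0-u_\infty|^2\le(u_0-u_\infty)\cdot\int g .
\]
This proves the alternative. When $\int g=0$, the choice $u_\infty=0$ gives a solution with limit zero.
\end{proof}

For exterior domains we use Hopf's extension (Galdi, 2011, Chapters IX and X). Let $u^*\in H^{1/2}(\partial\Omega)$ have zero flux, and let $\kappa>0$. Then there is $a\in H^1_\sigma(\Omega)$, with bounded support and trace $u^*$, such that
\begin{equation}\label{hopf}
\Bigl|\int_\Omega(w\cdot\nabla w)\cdot a\Bigr|\le\kappa\|\nabla w\|_2^2
\end{equation}
for all $w\in\dot H^1_\sigma(\Omega)$ with zero trace.

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Take $a$ with $\kappa=\frac12$. Choose $R$ such that $B_R$ contains $\R^2\setminus\Omega$ and the support of $a$. For $n>R$, let $V_n$ be the space of fields in $V$ that are constant outside $B_n$. It is a Hilbert space with norm $\|\nabla\cdot\|_2$. For $\tau\in[0,1]$ we look for $u=\tau a+w$ with $w\in V_n$ and
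\begin{equation}\label{vn}
\int_\Omega(\nabla u-\tau F-u\otimes u):\nabla\phi=\tau N\cdot c(\phi)\qquad\text{for all }\phi\in V_n .
\end{equation}
The value of $u$ on $\partial B_n$ is thus an unknown constant, as in the scheme of Guillod \& Wittwer (2018), but here it is determined by the force. The embedding $V_n\subset L^4(\Omega\cap B_n)$ is compact. So, by the Riesz theorem, \eqref{vn} has the form $w=K_\tau(w)$ with a compact homotopy $K_\tau$.

Let $w$ be a solution, and take $\phi=w$. We have $\int(u\cdot\nabla w)\cdot w=0$, because $w$ vanishes on $\partial\Omega$ and $u=w=c(w)$ on $\partial B_n$. Using \eqref{hopf}, we get
\[
\tfrac12\|\nabla w\|_2^2\le C\|\nabla w\|_2+|N|\,|c(w)| .
\]
Here and below $C$ is independent of $n$ and $\tau$. The field $u$ satisfies \eqref{euler} on $R<|x|<n$ with $G=\tau F-\nabla u$ and $g=0$, and $m(n)=c(w)$. Proposition~\ref{p:vel} and the Poincar\'e and trace inequalities on $\Omega\cap B_R$ give
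\[
|c(w)|\le|m(R)|+|m(n)-m(R)|\le C(1+\|\nabla w\|_2).
\]
Hence $\|\nabla w\|_2\le C$.

If $w=sK_0(w)$ with $s\in[0,1]$, testing with $w$ gives $w=0$. So the Leray--Schauder degree of $\mathrm{Id}-K_\tau$ on a large ball equals one, and \eqref{vn} has a solution $u_n$ for $\tau=1$.

Along a subsequence, $\nabla u_n\rightharpoonup\nabla u$ in $L^2$ and $u_n\to u$ in $L^4(\Omega\cap B_r)$ for every $r$. Each $\phi\in V$ belongs to $V_n$ for large $n$. Passing to the limit in \eqref{vn} shows that $u$ is a weak solution satisfying \eqref{net}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:obst}]
Suppose that zero is the only weak solution with limit zero. Let $N\ne0$, and let $u$ be given by Theorem~\ref{t:ext}. Then $u\neq0$, so its limit $u_\infty$ is not zero. We first show that
\begin{equation}\label{drag}
\|\nabla u\|_2^2=N\cdot u_\infty .
\end{equation}
Extend $u$ by zero and put $L(\phi)=\int(\nabla u-u\otimes u):\nabla\phi$. Let $\chi\in C_0^\infty(B_R)$ equal one near $\R^2\setminus\Omega$. Write $\phi\in H^1_\sigma(B_R)$ as $\nabla^\perp\varphi$ with $\int_{B_R}\varphi=0$, and set $\phi^\chi=\nabla^\perp(\chi\varphi)$. The form $\phi\mapsto L(\phi^\chi)$ is bounded on $H^1_\sigma(B_R)$. It is therefore represented by a force $\tilde f=\tilde g-\dv\tilde F$, with $\tilde F,\tilde g\in L^2$ vanishing outside $B_R$.

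For $\phi\in C^\infty_{0,\sigma}(\R^2)$ we have $L(\phi-\phi^\chi)=0$. So $u$ is a weak solution in $\R^2$ with force $\tilde f$, and Theorem~\ref{t:energy} gives
\[
\|\nabla u\|_2^2=L(u^\chi)-L(u_\infty^\chi)=L(u^\chi)+L(u_\infty-u_\infty^\chi).
\]
The fields $u^\chi$ and $u_\infty-u_\infty^\chi$ belong to $V$, with constants $0$ and $u_\infty$. So \eqref{drag} follows from \eqref{net}.

Suppose now that $|u_\infty|\le\Lambda$ for all $N\ne0$. Let $a_1,a_2$ be Hopf extensions of $e_1,e_2$ with $\kappa=1/(4\Lambda)$. We use \eqref{net} with $\phi=u_\infty-\sum_i(u_\infty\cdot e_i)a_i$. By \eqref{drag}, an integration by parts and \eqref{hopf},
\[
\|\nabla u\|_2^2\le C_\Lambda\|\nabla u\|_2+\tfrac12\|\nabla u\|_2^2 .
\]
So $\|\nabla u\|_2$ is bounded independently of $N$. But \eqref{net} gives $|N|\le C(\|\nabla u\|_2+\|\nabla u\|_2^2)$, which is a contradiction for large $|N|$.
\end{proof}

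\section{Proof of uniqueness}

The solution is constructed by perturbing the Oseen equation, in the manner of Finn \& Smith (1967). The main point is that the preceding results place every weak solution in the ball where the contraction argument applies.

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Condition \eqref{small} is invariant under rotations and under \eqref{scale}, so we may assume $u_\infty=e_1$. Then
\[
\|F\|_2+\|g\|_1+\|g\|_2\le\varepsilon\le1,\qquad\|f\|_Z\le C\varepsilon .
\]
By Lemma~\ref{l:bil} and Proposition~\ref{p:oseen}, there is an absolute constant $K$ such that
\[
\|\mathcal O(v\cdot\nabla w)\|_Y\le K\|v\|_Y\|w\|_Y .
\]
If $\varepsilon$ is so small that $\|\mathcal Of\|_Y\le1/(8K)$, the map $v\mapsto\mathcal O(f-v\cdot\nabla v)$ is a contraction of the ball $\|v\|_Y\le1/(4K)$. Its fixed point gives a weak solution $e_1+v$. The limit of this solution is $e_1$, because $v\in L^8$.

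Now let $u=e_1+v$ be any weak solution with limit $e_1$, and put $D=\|\nabla u\|_2$. By \eqref{ee}, \eqref{gv} and \eqref{ulbound},
\[
D^2=\langle f,v\rangle\le C\varepsilon\,(D+\|v\|_{\ul})\le C\varepsilon\,(1+D).
\]
Hence $D\le C\varepsilon^{1/2}$. For $\varepsilon$ small, Proposition~\ref{p:reg} gives $\|v\|_Y\le C\varepsilon^{1/2}\le1/(4K)$. By \eqref{fix}, $v$ is a fixed point of the same contraction, so $u$ is the solution constructed above.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Amick, C.~J.} 1988, On Leray's problem of steady Navier--Stokes flow past a body in the plane. \emph{Acta Math.} \textbf{161}, 71--130.

\textsc{Finn, R. \& Smith, D.~R.} 1967, On the stationary solutions of the Navier--Stokes equations in two dimensions. \emph{Arch. Ration. Mech. Anal.} \textbf{25}, 26--39.

\textsc{Fujii, M. \& Tsurumi, H.} 2024, Well-posedness of the two-dimensional stationary Navier--Stokes equations around a uniform flow. \emph{Math. Nachr.} \textbf{297}.

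\textsc{Galdi, G.~P.} 1999, On the existence of symmetric steady-state solutions to the plane exterior Navier--Stokes problem for arbitrary large Reynolds number. In \emph{Advances in Fluid Dynamics}, Quad. Mat. \textbf{4}, 1--25.

\textsc{Galdi, G.~P.} 2011, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd edn. Springer.

\textsc{Galdi, G.~P. \& Sohr, H.} 1995, On the asymptotic structure of plane steady flow of a viscous fluid in exterior domains. \emph{Arch. Ration. Mech. Anal.} \textbf{131}, 101--119.

\textsc{Gilbarg, D. \& Weinberger, H.~F.} 1978, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral. \emph{Ann. Sc. Norm. Super. Pisa} \textbf{5}, 381--404.

\textsc{Guillod, J., Korobkov, M. \& Ren, X.} 2023, Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force. \emph{Comm. Math. Phys.} \textbf{397}, 729--762.

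\textsc{Guillod, J. \& Wittwer, P.} 2018, Existence and uniqueness of steady weak solutions to the Navier--Stokes equations in $\R^2$. \emph{Proc. Amer. Math. Soc.} \textbf{146}; arXiv:1703.06465.

\textsc{Hamel, F. \& Nadirashvili, N.} 2019, A Liouville theorem for the Euler equations in the plane. \emph{Arch. Ration. Mech. Anal.} \textbf{233}, 599--642.

\textsc{Konieczny, P. \& Mucha, P.~B.} 2011, Directional approach to spatial structure of solutions to the Navier--Stokes equations in the plane. \emph{Nonlinearity} \textbf{24}; arXiv:1007.0957.

\textsc{Korobkov, M., Pileckas, K. \& Russo, R.} 2019, On convergence of arbitrary D-solution of steady Navier--Stokes system in 2D exterior domains. \emph{Arch. Ration. Mech. Anal.} \textbf{233}, 385--407.

\textsc{Korobkov, M., Pileckas, K. \& Russo, R.} 2020, On the steady Navier--Stokes equations in 2D exterior domains. \emph{J. Differential Equations} \textbf{269}, 1796--1828.

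\textsc{Korobkov, M. \& Ren, X.} 2021, Uniqueness of plane stationary Navier--Stokes flow past an obstacle. \emph{Arch. Ration. Mech. Anal.} \textbf{240}, 1487--1519.

\textsc{Korobkov, M. \& Ren, X.} 2025, On basic velocity estimates for the plane steady-state Navier--Stokes system and its applications. \emph{J. Math. Fluid Mech.} \textbf{27}; arXiv:2405.17884.

\textsc{Korobkov, M. \& Zhuang, Z.} 2026, Sharp basic velocity estimates for the plane steady Navier--Stokes equations through vorticity. arXiv:2609.30844.

\textsc{Leray, J.} 1933, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique. \emph{J. Math. Pures Appl.} \textbf{12}, 1--82.

\textsc{Sazonov, L.~I.} 1999, On the asymptotic behavior of the solution of the two-dimensional stationary problem of the flow past a body far from it. \emph{Math. Notes} \textbf{65}, 202--207.

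\endgroup

\end{document}
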